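\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}} \newcommand{\BC}{\mathbb{C}} \newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}} \newcommand{\BR}{\mathbb{R}} \newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}} \newcommand{\CF}{\mathcal{F}} \newcommand{\CW}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\RN}{\mathrm{N}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of twisted subconvexity over $\BQ(i)$]{A short proof of subconvexity for quadratic twists on $\GL_3$ over the Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be the quadratic Hecke character modulo a Gaussian prime $q$, and let $\pi$ be a self-dual Hecke--Maass cusp form for $\SL_3(\BZ[i])$. Qi bounded the first moment of $L(\frac12,\pi\otimes f\otimes\chi)$, over the forms $f$ of level dividing $q$, by $\RN(q)^{5/4+\varepsilon}$. We give a short proof of this theorem by computing one Fourier coefficient of an explicit vector of $\pi$ in two ways. The proof uses no Kuznetsov formula, Vorono\"{\i} formula, approximate functional equation or stationary phase.
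\end{abstract}

\maketitle

\section{Introduction}

The first subconvex bounds on $\GL_3$ were found by Li \cite{Li} in the $t$-aspect and by Blomer \cite{Blomer} for quadratic twists, in both cases for self-dual forms over $\BQ$. Their method descends from the cubic moment of Conrey and Iwaniec \cite{CI}: one bounds an average of nonnegative central values on $\GL_3\times\GL_2$ and then drops all terms but one. Qi \cite{Qi} carried Blomer's theorem over to $\BQ(i)$. His proof applies the Kuznetsov and Vorono\"{\i} formulae in succession. It needs the asymptotic theory of Bessel kernels for $\GL_2(\BC)$ and $\GL_3(\BC)$, stationary phase in two variables, and Blomer's evaluation of a character sum with several moduli.

The reciprocity law behind these arguments has since been made explicit. Ganguly, Humphries, Lin and Nunes \cite{GHLN} derive it over $\BQ$ from the same two summation formulae. Kwan \cite{Kwan} obtained it at level one from a period integral, and Wu \cite{Wu1} and Yang \cite{Yang} extended his identity to number fields. To apply such an identity to twists one must still estimate the dual weights, which Wu \cite{Wu2} does at the finite places, for tempered components, by means of local Vorono\"{\i} transforms. Without self-duality, weaker bounds over number fields are known by a different method \cite{Berta,Schumacher}.

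In this paper we prove Qi's theorem directly from a period, without passing to a dual moment and without evaluating any integral transform on $\GL_3$.

\subsection{Main result}
Write $F=\BQ(i)$, $\CO=\BZ[i]$ and $\RN(n)=|n|^2$. Throughout, $q\in\CO$ is a prime with $\RN(q)\equiv1\pmod 8$, and $\chi$ is the quadratic residue symbol modulo $q$. It is trivial on units, so it is a Hecke character of frequency $0$. We fix a self-dual Hecke--Maass cusp form $\pi$ for $\SL_3(\CO)$, with coefficients $A(n_1,n_2)$ and $A(1,1)=1$.

Let $f_j$ run over the cuspidal Hecke--Maass newforms on $\Gamma_0(q')\backslash\BH^3$ with $q'\mid q$, and let $1+4t_j^2$ be the Laplace eigenvalue of $f_j$. A form is even if it is fixed by $\diag(i,1)$. For an even form $f$ with Hecke eigenvalues $\lambda_f(n)$, put
\begin{equation}\label{eq:L}
L(s,\pi\otimes f\otimes\chi)=\sum_{(n_1),(n_2)\ne0}\frac{A(n_1,n_2)\lambda_f(n_2)\chi(n_1^2n_2)}{\RN(n_1^2n_2)^s},
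\end{equation}
and put $L(s,\pi\otimes\chi)=\sum_{(n)\neq 0}A(1,n)\chi(n)\RN(n)^{-s}$.

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that, for all $T\geqslant1$ and $\varepsilon>0$,
\[
\sideset{}{'}\sum_{|t_j|\leqslant T}L\big(\tfrac12,\pi\otimes f_j\otimes\chi\big)+\int_{-T}^{T}\big|L\big(\tfrac12+it,\pi\otimes\chi\big)\big|^2\frac{t^2\,dt}{t^2+1}\ll_{\varepsilon,\pi}T^A\,\RN(q)^{5/4+\varepsilon},
\]
where the sum is over the even $f_j$.
\end{thm}

This is \cite[Theorem 1.1]{Qi}, in which $A$ is allowed to depend on $\varepsilon$.\footnote{The series in \cite{Qi} has $\chi(n_2)$ in place of $\chi(n_1^2n_2)$. This multiplies the central value by $\sum_{k\geqslant0}A(q^k,1)\RN(q)^{-k}$, which is $O(1)$ by \eqref{eq:RS}. So the theorem holds with either definition.} As explained there, it gives the subconvex bounds
\[
L\big(\tfrac12,\pi\otimes f_j\otimes\chi\big)\ll_{\varepsilon,\pi,t_j}\RN(q)^{5/4+\varepsilon},\qquad L\big(\tfrac12+it,\pi\otimes\chi\big)\ll_{\varepsilon,\pi,t}\RN(q)^{5/8+\varepsilon}.
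\]

\subsection{Remarks}
We twist a vector $\phi$ of $\pi$ at the place $q$ by the formula \eqref{eq:twist}, take a Fourier coefficient along one root subgroup, and integrate it over a one-dimensional torus. A cusp form on $\GL_3$ has two Whittaker expansions. One of them turns this period into the moment in Theorem \ref{thm:main} (\S\ref{sec:setup}). The other turns it at once into a bilinear form modulo $q$ (\S\ref{sec:end}). No other modulus occurs, and the character sum of Conrey and Iwaniec is read off from a product of two $3\times3$ matrices. At the complex place we use only the decay of Whittaker functions and Fourier inversion.

We quote the basic theory of cusp forms and Rankin--Selberg integrals, reviewed in \S\ref{sec:review}, and four results that are also quoted in \cite{Qi}: a spectral gap, an upper bound for $L(1,\mathrm{Sym}^2f)$, Lapid's nonnegativity theorem, and the consequence \eqref{eq:Deligne} of Deligne's work.

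Several ideas are borrowed. The period is Kwan's \cite{Kwan}, and the expansion \eqref{eq:partial} appears, up to an outer automorphism, in \cite[\S1]{Yang}. The twist is modelled on the local Birch lemma from the theory of $p$-adic $L$-functions \cite{KMS,Jan}, of which Lemma \ref{lem:Birch} is a variant. The use of Sobolev norms, and of a truncated period in place of an approximate functional equation, follows Michel and Venkatesh \cite{MV}. Lemma \ref{lem:vector} is a case of the theorem of Jacquet \cite{Jacquet} and Kemarsky \cite{Kem} on the Kirillov model; we prove it directly to get exponents independent of $\pi$. Lemma \ref{lem:bilinear} is the simplest case of the bilinear estimates in \cite{CI,Blomer}. What appears to be new is Lemma \ref{lem:value}, which shows that the Birch vector can also be evaluated by hand in the other Whittaker expansion, and the resulting proof.

\section{Preliminaries}

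\subsection{General notation}
Put $Q=\RN(q)$. Implied constants may depend on $\pi$, on $\varepsilon$ and on orders of derivatives, but never on $q$ or $T$.

Let $\BA$ be the ad\`ele ring of $F$, and let $F_p$ and $\CO_p$ be the completions at a prime $p$. Let $\psi$ be the character of $F\backslash\BA$ whose complex component is $e^{2\pi i\Re x}$. We write $\psi$ for its local components as well. Since the different of $F$ is $(2)$, each finite component has conductor $\CO_p$. We give $\BC$ the Lebesgue measure, which is self-dual for $\psi$, and we give $F\backslash\BA$ volume $1$.

Let $\chi_{\BA}$ be the quadratic id\`ele class character attached to $\chi$. It is trivial on $\BC^\times$ and agrees with $\chi$ on $\CO_q^\times$. Multiplicative characters modulo $q$, including the trivial one, vanish at $0$. Note that $\chi(-1)=1$. Gauss sums are written $\tau(\eta)=\sum_{x\bmod q}\eta(x)\psi(x/q)$, with $\psi$ taken on $F_q$.

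Let $u_{ij}(x)\in\GL_3$ be the elementary unipotent matrix with entry $x$ in position $(i,j)$, and put
\[
d(z)=\diag(z,1,1),\qquad m(a,c)=d(a)u_{21}(c)=\begin{pmatrix}a&&\\c&1&\\&&1\end{pmatrix}.
\]
\emph{We regard $\GL_2$ as the lower right block of $\GL_3$}, identifying $h$ with $\diag(1,h)$. In $\GL_2$ put $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)=u_{23}(x)$, $N=\{n(x)\}$ and $\delta(y)=\diag(1,1/y)$. The stabilizer in $\GL_2$ of the first basis vector $e_1$ consists of the matrices $n(x)\delta(y)$. Let $K_0(q)$ be the group of matrices in $\GL_2(\CO_q)$ that are upper triangular modulo $q$.

A Whittaker function on $\GL_3$ satisfies $W(ug)=\psi(u_{12}+u_{23})W(g)$ for upper unipotent $u$. For a row vector $b=(b_1,b_2)$ write $u(b)=u_{12}(b_1)u_{13}(b_2)$. Matrix multiplication gives
\begin{align}
W(h\,u(b)g)&=\psi(bh^{-1}e_1)\,W(hg)\qquad(h\in\GL_2),\label{eq:rule1}\\
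W(m(a,c)u_{13}(x))&=\psi(cx)\,W(m(a,c)).\label{eq:rule2}
\end{align}

\subsection{A character sum}
For every multiplicative character $\eta$ modulo $q$ we have
\begin{equation}\label{eq:Deligne}
g(\eta)=\sum_{u,v\bmod q}\chi\big(uv(u+1)(v+1)\big)\eta(uv-1)\ll Q .
\end{equation}
For prime fields this is \cite[Lemma 13.1]{CI}. In general it follows from a theorem of Katz, as Xi \cite{Xi} observed. Indeed, for nontrivial $\eta_1,\eta_2,\eta_3$, \cite[Theorem 8.4.2]{Katz} gives
\[
\bigg|\sum_{x_1x_2x_3=y_1y_2y_3\ne0}\ \prod_{j=1}^3\eta_j(x_j)\psi\Big(\frac{x_j-y_j}{q}\Big)\bigg|\leqslant3Q^{5/2},
\]
with all variables in $\CO/q\CO$. Take the characters $\chi,\chi,\bar\eta$, write $(x_1,x_2,x_3)=(-uy_1,-vy_2,y_3/uv)$ and sum over the $y_j$. The sum becomes $\tau(\chi)^2\tau(\bar\eta)\eta(-1)g(\eta)$. For trivial $\eta$, use $\sum_u\chi(u(u+1))=-1$ instead.

For $a,c$ modulo $q$ define
\begin{equation}\label{eq:H}
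H(a,c)=\frac1Q\sum_{x,y\bmod q}\chi\big(y(y-c)(1-cx)(1-xy)\big)\psi\Big(\frac{ax}q\Big).
\end{equation}

\begin{lem}\label{lem:bilinear}
We have $H(0,0)=0$, and $H(a,0)=1$ for $a\ne0$. For all complex $\alpha_a,\beta_c$,
\[
\sum_{a,c\bmod q}\alpha_a\beta_cH(a,c)\ll|q|\Big(\sum_a|\alpha_a|^2\Big)^{1/2}\Big(\sum_c|\beta_c|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
For $c=0$ the sum over $y$ is $Q-1$ if $x=0$ and $-1$ otherwise. This gives $H(a,0)$, and Cauchy--Schwarz then handles the terms with $c=0$.

For $c\ne0$, replacing $y$ by $cy$ shows that the sum over $y$ is $G(cx)$, where
\[
G(x)=\sum_y\chi\big(y(1-y)(1-x)(1-xy)\big).
\]
We have $G(0)=-1$. The substitution $u=xy-1$, $v=(1-x)/u$ gives $\sum_{x\ne0}G(x)\eta(x)=\eta(-1)g(\eta)$. Applying Plancherel's formula first additively and then multiplicatively, we get
\[
\sum_a\Big|\sum_{c\ne0}\beta_cH(a,c)\Big|^2=\frac1Q\sum_x\Big|\sum_{c\ne0}\beta_cG(cx)\Big|^2\leqslant\frac{Q+\max_\eta|g(\eta)|^2}{Q}\sum_c|\beta_c|^2 .
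\]
Now use \eqref{eq:Deligne} and Cauchy--Schwarz.
\end{proof}

\section{A review of automorphic forms and $L$-functions}\label{sec:review}

\subsection{Automorphic forms on $\BH^3$}
Let $\varGamma$ be the group of matrices in $\GL_2(\CO)$ that are upper triangular modulo $q$. The even forms for $\Gamma_0(q)$ are exactly the forms for $\varGamma$. Put $K_0=K_0(q)\prod_{p\ne q}\GL_2(\CO_p)$. Since $F$ has class number one,
\[
\varGamma\backslash\BH^3=\BA^\times\GL_2(F)\backslash\GL_2(\BA)/\mathrm U(2)K_0 ,
\]
where $n(x)\delta(y)\in\GL_2(\BC)$ corresponds to $(x,r)=(x,|y|)$. Inner products are taken with respect to $dx\,dr/r^3$.

Choose an orthonormal basis $\mathcal B$ of the cuspidal space which consists of eigenfunctions of the Laplacian and of the Hecke operators prime to $q$, and which contains a multiple of each even $f_j$. By an \emph{eigenform} we mean a member of $\mathcal B$ or an Eisenstein series $E_{\mathfrak a}(\cdot,\frac12+it)$, with $t$ real and $\mathfrak a\in\{0,\infty\}$. The nonconstant Fourier terms of an eigenform $f$ are
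\[
\rho_f(n)\,rK_{2it_f}(2\pi|n|r)\,\psi(nx),\qquad n\in\CO\smallsetminus\{0\}.
\]
For $q\nmid n$ we have $\rho_f(n)=\rho_f(1)\lambda_f(n)$, with $\lambda_f(n)$ real. By \cite{BB}, $t_f\in\BR\cup i[-\frac7{64},\frac7{64}]$. In particular $K_{2it_f}$ is real on $\BR_+$.

If $P_1,P_2$ decay rapidly at the cusps and $P_2$ has mean zero, then Parseval's formula \cite[Chapter 6]{EGM} reads
\begin{equation}\label{eq:Parseval}
\langle P_1,P_2\rangle=\int\langle P_1,f\rangle\langle f,P_2\rangle\,df .
\end{equation}
Here $df$ is the counting measure on $\mathcal B$, and an absolute positive multiple of $dt$ on each Eisenstein family.

Put $\omega_f=|\rho_f(1)|^2\Gamma(1+2it_f)\Gamma(1-2it_f)$. If $f\in\mathcal B$ is a multiple of $f_j$, the Rankin--Selberg method gives $1/\omega_f\asymp Q\,L(1,\mathrm{Sym}^2f_j)$, and this $L$-value is $O((Q(1+|t_j|))^\varepsilon)$ by \cite[Theorem 1]{Molteni}. The first coefficient of $E_0(\cdot,s)$ is an absolute constant times $\pi^{2s}/\big((Q^s-Q^{-s})\Gamma(2s)\zeta_F(2s)\big)$, and $\zeta_F(1+2it)\ll(1+|t|)^{1+\varepsilon}/|t|$. Hence, for $|t_f|\leqslant T$,
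\begin{equation}\label{eq:omega}
\omega_f\gg\frac1{Q^{1+\varepsilon}T^{\varepsilon}}\cdot
\begin{cases}1&\text{if $f\in\mathcal B$ is a multiple of some $f_j$,}\\ t^2/(t^2+1)&\text{if $f=E_0(\cdot,\frac12+it)$.}\end{cases}
\end{equation}

\subsection{Cusp forms on $\GL_3$}
A general reference is \cite{Cogdell}. We view $\pi$ as a space of smooth cusp forms on $\GL_3(\BA)$ with trivial central character. Each $\phi\in\pi$ is bounded, and its restriction to $\GL_2(F)\backslash\GL_2(\BA)$ decays rapidly in all directions, the central ones included. In terms of its Whittaker function $\CW_\phi$ it has the two expansions
\begin{equation}\label{eq:Fourier}
\phi(g)=\sum_{\gamma\in N(F)\backslash\GL_2(F)}\CW_\phi\big(\diag(\gamma,1)g\big)=\sum_{\gamma\in N(F)\backslash\GL_2(F)}\CW_\phi\big(\diag(1,\gamma)g\big),
\end{equation}
which converge absolutely and locally uniformly.

Let $V\subset\pi$ be the subspace fixed by all the groups $\GL_3(\CO_p)$. For $\phi\in V$ we have $\CW_\phi(g)=W_\phi(g_\infty)\prod_pW_p(g_p)$, where $W_p$ is the spherical Whittaker function with $W_p(1)=1$. The value $W_p(\diag(y_1,y_2,y_3))$ is zero unless $y_1/y_2,\,y_2/y_3\in\CO_p$, and
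\begin{equation}\label{eq:spherical}
\prod_pW_p\big(\diag(n_1n_2,n_2,1)\big)=A(n_1,n_2)/|n_1n_2|^2 .
\end{equation}
The function $\prod_pW_p$ is bounded, because cusp forms are.

The group $\GL_3(\BC)$ acts on $V$ by right translation, written $\phi\mapsto g\phi$. Let $\|\phi\|_\ell$ be the sum of the $L^2$-norms of the $X\phi$, where $X$ runs over the monomials of degree at most $\ell$ in a fixed real basis of the Lie algebra. These norms make $V$ a Fr\'echet space on which $\phi\mapsto W_\phi(1)$ is continuous, and
\begin{equation}\label{eq:translate}
\|g\phi\|_\ell\ll\big(\|g\|\,\|g^{-1}\|\big)^\ell\|\phi\|_\ell .
\end{equation}
Rankin--Selberg theory for $\pi\times\tilde\pi$ (see \cite{JS} and \cite[Proposition 3.1]{Zhang}) gives
\begin{equation}\label{eq:RS}
\sum_{0<|n|\leqslant Y}|A(n,1)|^2\ll Y^2,\qquad\int_{N(\BC)\backslash\GL_2(\BC)}|W_\phi(\diag(h,1))|^2\,dh\ll\|\phi\|_0^2 .
\end{equation}

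\subsection{Nonnegativity}
For every eigenform $f$ we have
\begin{equation}\label{eq:positive}
L\big(\tfrac12,\pi\otimes f\otimes\chi\big)\geqslant0 .
\end{equation}
For cuspidal $f$ this is Lapid's theorem \cite{Lapid}, since $\pi$ is orthogonal and $f\otimes\chi$ is symplectic. For $f=E_{\mathfrak a}(\cdot,\frac12+it)$ the central value is $|L(\frac12+it,\pi\otimes\chi)|^2$.

\section{Properties of the Whittaker functions at the complex place}

Nothing in this section depends on $q$. We first bound $W_\phi(m(a,c))$ and separate its two variables.

\begin{lem}\label{lem:decay}
For $\phi\in V$, $a\in\BC^\times$ and $c\in\BC$ we may write
\[
W_\phi(m(a,c))=\|\phi\|_{60}\int_{\BC}\alpha_\xi(a)\beta_\xi(c)\frac{d\xi}{(1+|\xi|)^4},
\]
where, uniformly in $\xi$ and $\phi$,
\begin{equation}\label{eq:alphabeta}
\alpha_\xi(a)\ll|a|(1+|a|)^{-10},\qquad\beta_\xi(c)\ll(1+|c|)^{-10}.
\end{equation}
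\end{lem}

\begin{proof}
The lower triangular group $B\subset\GL_2(\BC)$ has real dimension $6$ and is open in $N(\BC)\backslash\GL_2(\BC)$. The invariant measure restricts to a right Haar measure on $B$, and left translation by $\diag(a,1)$ multiplies volumes by $|a|^{-2}$. Sobolev's inequality on a fixed ball $B_1\subset B$ about $1$, together with \eqref{eq:RS}, therefore gives
\[
|W_\phi(d(a))|^2\ll\sum_{\deg X\leqslant4}\int_{B_1}|W_{X\phi}(d(a)\diag(h,1))|^2\,dh\ll|a|^2\|\phi\|_4^2 .
\]

Let $\Delta_{ij}$ be the Laplacian of the subgroup $u_{ij}(\BC)$, acting on $V$. Applying $1-\Delta_{12}$ to $\phi$ multiplies $W_\phi(d(a))$ by $1+4\pi^2|a|^2$. So $W_\phi(d(a))\ll|a|(1+|a|)^{-10}\|\phi\|_{14}$. We use this for $u_{21}(c)\phi$, which by \eqref{eq:translate} costs a factor $(1+|c|)^{28}$. By \eqref{eq:rule2}, applying $1-\Delta_{13}$ to $\phi$ multiplies $W_\phi(m(a,c))$ by $1+4\pi^2|c|^2$. Doing so $21$ times yields
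\[
W_\phi(m(a,c))\ll|a|(1+|a|)^{-10}(1+|c|)^{-14}\|\phi\|_{56}.
\]

Differentiating in $c$ amounts to differentiating $\phi$. Hence the Fourier transform in $c$ of $(1+|c|^2)^5W_\phi(m(a,c))$ is $O\big(\|\phi\|_{60}|a|(1+|a|)^{-10}(1+|\xi|)^{-4}\big)$. Fourier inversion gives the lemma, with $\beta_\xi(c)=\psi(c\xi)(1+|c|^2)^{-5}$.
\end{proof}

Next we construct the test vectors. Fix a nonzero function $w\geqslant0$ in $C_c^\infty(\BR_+)$.

\begin{lem}\label{lem:vector}
There is an open interval $I\subset[1,2]$, depending only on $\pi$, with the following property. For each $\Phi\in C_c^\infty(I)$ there is $\phi\in V$ such that $\|\phi\|_\ell\ll\|\Phi\|_{C^{6\ell+13}}$ for all $\ell$, and
\[
W_\phi(h)=\psi(x)\,\Phi(r)\,w(\|h^{-1}e_1\|)
\]
whenever $h\in\GL_2(\BC)$ lies over $(x,r)\in\BH^3$.
\end{lem}

\begin{proof}
A suitable diagonal translate $\phi_0$ of the spherical vector has $W_{\phi_0}(1)\ne0$. Then $W_{\phi_0}(\delta(y))$ depends only on $|y|$, and we choose $I$ so that it does not vanish for $|y|$ in the closure of $I$. Write
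\[
\frac{\Phi(|y|)}{W_{\phi_0}(\delta(y))}=\int_{\BC}\Psi(x)\psi(xy)\,dx,\qquad\phi_1=\int_{\BC}\Psi(x)\,n(x)\phi_0\,dx .
\]
Then $W_{\phi_1}(n(x)\delta(y))=\psi(x)\Phi(|y|)$. Since $\Psi(x)\ll\|\Phi\|_{C^k}(1+|x|)^{-k}$ for all $k$, \eqref{eq:translate} gives $\|\phi_1\|_\ell\ll\|\Phi\|_{C^{2\ell+3}}$.

For a nonzero column $\xi\in\BC^2$, let $\sigma(\xi)$ be the element of $\BR_+\mathrm{SU}(2)$ with first column $\xi$. Put
\[
\phi=\int_{\BC^2}u(b)\bigg(\int_{\BC^2}\psi(-b\xi)\,w(\|\xi\|)\,\sigma(\xi)\phi_1\,d\xi\bigg)db .
\]
After $2\ell+5$ integrations by parts, the inner integral has $\ell$-th norm $O\big((1+\|b\|)^{-2\ell-5}\|\phi_1\|_{3\ell+5}\big)$. So the outer integral converges in $V$, and $\|\phi\|_\ell\ll\|\phi_1\|_{3\ell+5}$. By \eqref{eq:rule1} and Fourier inversion,
\[
W_\phi(h)=w(\|\xi\|)\,W_{\phi_1}(h\sigma(\xi)),\qquad\xi=h^{-1}e_1 .
\]
The matrix $h\sigma(\xi)$ fixes $e_1$ and lies over $(x,r)$, so it is $n(x)\delta(y)$ with $|y|=r$.
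\end{proof}

The spectral weight attached to $\Phi$ will be $|\widetilde\Phi(t)|^2$, where
\[
\widetilde\Phi(t)=\int_I\Phi(r)K_{2it}(2\pi r)\frac{dr}{r^2}.
\]
Fix a nonzero $\Phi_0\geqslant0$ in $C_c^\infty(I)$ and put $\Phi_\theta(r)=\Phi_0(r)r^{i\theta}$.

\begin{lem}\label{lem:weight}
For $T\geqslant 1$ and $t\in[-T,T]\cup i[-\frac7{64},\frac7{64}]$ we have
\[
\int_{-3T}^{3T}|\widetilde\Phi_\theta(t)|^2\,d\theta\gg T^{-2}\,\Gamma(1+2it)\Gamma(1-2it).
\]
\end{lem}

\begin{proof}
For each $t$, the function $\theta\mapsto\widetilde\Phi_\theta(t)$ is entire and not identically zero. So the integral over $|\theta|\leqslant1$ is a positive continuous function of $t$, which settles the case of bounded $t$. For large real $t$ and $r\in I$, the power series of the Bessel function gives
\[
K_{2it}(2\pi r)=\tfrac12\sum_\pm\Gamma(\pm2it)(\pi r)^{\mp2it}+O\big(|\Gamma(2it)|/|t|\big).
\]
Let $|\theta-2t|\leqslant1$. The upper sign contributes $\gg|\Gamma(2it)|$ to $|\widetilde\Phi_\theta(t)|$, because $\Re r^{i(\theta-2t)}\geqslant\cos(\log2)>0$. The lower sign contributes $O(|\Gamma(2it)|/|t|)$, by one integration by parts. Thus $|\widetilde\Phi_\theta(t)|\gg|\Gamma(2it)|=|\Gamma(1+2it)|/2|t|$.
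\end{proof}

\section{Properties of the twist at $q$}

Let $K=\GL_3(\CO_q)$, with Haar measure of mass $1$, and let $D=\diag(q,1,q^{-1})\in\GL_3(F_q)$. For $k\in K$, let $(v_1,v_2,v_3)$ be the last column of $k$ and let $(v_1',v_2',v_3')$ be the first row of $k^{-1}$. Note that $\sum_jv_jv_j'=0$. Put
\[
\kappa(k)=\chi(v_1v_2v_1'v_3').
\]
The \emph{big cell} is the set of $k\in K$ for which $v_3$ and $v_1'$ are units. It consists of the products $ub$, with $u\in K$ upper unipotent and $b\in K$ lower triangular. Its measure is $\nu=Q^3/\big((Q+1)(Q^2+Q+1)\big)$.

For a right $K$-invariant function $\phi$ on $\GL_3(\BA)$ or $\GL_3(F_q)$, define
\begin{equation}\label{eq:twist}
\phi^\chi(g)=C\int_K\kappa(k)\,\phi(gD^{-1}kD)\,dk,\qquad C=\frac{Q^2}{\nu\,\tau(\chi)}\ll|q|^3 .
\end{equation}
If $\phi\in V$, then $\phi^\chi\in\pi$, and its Whittaker function is that of $\phi$ with $W_q$ replaced by $W_q^\chi$. We shall repeatedly use the following rule.
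\begin{equation}\label{eq:shift}
\begin{minipage}{0.84\textwidth}
For $k_0\in K$, translating $\phi^\chi$ on the right by $D^{-1}k_0D$ replaces $\kappa(k)$ by $\kappa(k_0^{-1}k)$ in \eqref{eq:twist}. Moreover, $D^{-1}u_{ij}(x)D=u_{ij}(q^{i-j}x)$.
\end{minipage}
\end{equation}
Since $\kappa(k)$ depends only on $k$ modulo $q$, it follows that
\begin{equation}\label{eq:inv}
\phi^\chi\text{ is right invariant under $u_{12}(\CO_q)$ and $u_{13}(q^{-1}\CO_q)$.}
\end{equation}
For $h\in K_0(q)$, the matrix $DhD^{-1}$ is lower triangular modulo $q$, with the same diagonal as $h$. Modulo $q$, left multiplication by it fixes $v_1$ and $v_1'$, multiplies $v_2$ by $h_{11}$, and divides $v_3'$ by $h_{22}$. Hence
\begin{equation}\label{eq:equiv}
\phi^\chi(gh)=\chi(\det h)\,\phi^\chi(g)\qquad(h\in K_0(q)).
\end{equation}

\begin{lem}\label{lem:value}
We have $W_q^\chi(m(a,qc))=0$ unless $a,c\in\CO_q$. If $a,c\in\CO_q$ and $q^2\nmid a$, then
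\[
W_q^\chi(m(a,qc))=W_q(d(a))\,H(a,c).
\]
In particular $W_q^\chi(1)=1$.
\end{lem}

\begin{proof}
By \eqref{eq:rule2} and \eqref{eq:inv}, the value is zero unless $c\in\CO_q$. In that case \eqref{eq:shift} gives
\[
W_q^\chi(m(a,qc))=C\int_K\kappa(u_{21}(-c)k)\,W_q(d(a)D^{-1}kD)\,dk .
\]
The last row of $D^{-1}kD$ is integral and congruent to $(0,0,v_3)$ modulo $q$. The first column of its inverse is integral and congruent to $(v_1',0,0)$. Let their entries generate the ideals $(q^\mu)$ and $(q^{\mu'})$ respectively. Then the diagonal part of $D^{-1}kD$ in the Iwasawa decomposition is $\diag(q^{-\mu'},q^{\mu'-\mu},q^{\mu})$. So the integrand vanishes unless
\[
\mu'\geqslant2\mu\qquad\text{and}\qquad\operatorname{ord}_q(a)\geqslant2\mu'-\mu\geqslant\tfrac32\mu'.
\]
This forces $a\in\CO_q$. If $q^2\nmid a$, it also forces $\mu=\mu'=0$, so that $k=ub$ lies in the big cell.

The integrand does not depend on $b$, because $D^{-1}bD\in K$ and $\chi$ is quadratic. Write
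\[
u=\begin{pmatrix}1&x&z\\&1&y\\&&1\end{pmatrix}.
\]
The matrix $u_{21}(-c)u$ has $v=(z,\,y-cz,\,1)$ and $v'=(1-cx,\,-x,\,xy-z)$. Therefore
\[
W_q^\chi(m(a,qc))=\frac{W_q(d(a))}{Q\,\tau(\chi)}\sum_{x,y,z\bmod q}\chi\big(z(y-cz)(1-cx)(xy-z)\big)\psi\Big(\frac{ax+y}q\Big).
\]
Only $z\ne0$ contributes. Replace $y$ by $yz$. The sum over $z$ is then $\sum_z\chi(z)\psi(yz/q)=\tau(\chi)\chi(y)$, and we arrive at \eqref{eq:H}. Finally, $H(1,0)=1$.
\end{proof}

\begin{lem}\label{lem:Birch}
The restriction of $W_q^\chi$ to $\GL_2(F_q)$ is supported on $N(F_q)K_0(q)$.
\end{lem}

\begin{proof}
We claim that for every $k\in K$,
\begin{equation}\label{eq:cancel}
\sum_{x\bmod q}\kappa(u_{12}(x)k)=0,\qquad\sum_{x,z\bmod q}\kappa(u_{23}(x)u_{13}(z)k)=0 .
\end{equation}
In the first sum $v_1$ becomes $v_1+xv_2$, while $v_2,v_1',v_3'$ are unchanged, and $\sum_x\chi((v_1+xv_2)v_2)=0$. In the second sum $v_3,v_1',v_2'$ are unchanged, while $(v_1,v_2,v_3')$ becomes $(v_1+zv_3,\ v_2+xv_3,\ v_3'-zv_1'-xv_2')$. If $q\mid v_3$, the sum over $z$ vanishes as before. Otherwise $(v_1,v_2)$ runs over all pairs modulo $q$, with $v_3'=-(v_1v_1'+v_2v_2')/v_3$. We are then summing $\chi$ of a cubic form in $(v_1,v_2)$, and scaling by a nonresidue shows that the sum is zero.

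Suppose that $W_q^\chi(h)\ne0$, and let $\xi=h^{-1}e_1$. By \eqref{eq:rule1} and \eqref{eq:inv}, we have $\xi_1\in\CO_q$ and $\xi_2\in q\CO_q$. The first identity in \eqref{eq:cancel} gives $\sum_xW_q^\chi(hu_{12}(x/q))=0$, so $\xi_1$ is a unit. Thus $\xi$ is the first column of an element of $K_0(q)$, and $h\in N(F_q)\delta(y)K_0(q)$ for some $y$ with $W_q^\chi(\delta(y))\ne0$. Now
\[
W_q^\chi\big(\delta(y)u_{23}(x/q)u_{13}(z/q^2)\big)=\psi(xy/q)\,W_q^\chi(\delta(y)).
\]
Invariance under $N(\CO_q)$ gives $y\in\CO_q$, and the second identity in \eqref{eq:cancel} shows that $y$ is a unit.
\end{proof}

The last lemma takes the place of the functional equation. Let $J=\left(\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right)\in\GL_2\subset\GL_3$ and $g^\iota=J\,{}^t\!g^{-1}J^{-1}$. This automorphism of $\GL_3$ sends $\diag(z,h)$ to $\diag(1/z,h/\det h)$. For $\phi\in V$ define $\check\phi$ by $\check\phi(g^\iota)=\phi(g)$. This form belongs to the contragredient of $\pi$, which is $\pi$. So $\check\phi\in V$, and clearly $\|\check\phi\|_\ell\ll\|\phi\|_\ell$.

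\begin{lem}\label{lem:symmetry}
We have $\phi^\chi(g)=(\check\phi)^\chi\big(g^\iota d(q^3)\big)$, where $d(q^3)$ is taken in $\GL_3(F_q)$.
\end{lem}

\begin{proof}
Let $S$ be the permutation matrix with $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Then $D^\iota=\diag(q^{-1},q,1)=SDS^{-1}$ and $(D^\iota)^{-1}=q^{-1}d(q^3)D^{-1}$. Hence
\[
\phi(gD^{-1}kD)=\check\phi\big(g^\iota d(q^3)\,D^{-1}(k^\iota S)D\big).
\]
The last column of $k^\iota S$ is $(v_1',v_3',-v_2')$, and the first row of its inverse is $(v_1,v_3,-v_2)$. So $\kappa(k^\iota S)=\kappa(k)$, and it remains to substitute $k\mapsto k^\iota S$ in \eqref{eq:twist}.
\end{proof}

\section{Setup}\label{sec:setup}

For $\phi\in V$ and $z\in\BA^\times$, consider the Fourier coefficient
\[
\CF(\phi;z)=\int_{F\backslash\BA}\phi^\chi(n(x)d(z))\,\psi(-x)\,dx .
\]
Modulo the center of $\GL_3$, the matrix $d(z)$ is the scalar $1/z$ of $\GL_2$. By automorphy and \eqref{eq:equiv}, $\CF(\phi;\cdot)$ is therefore a function on $F^\times\backslash\BA^\times/\prod_p\CO_p^\times=\CO^\times\backslash\BC^\times$.

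\begin{prop}\label{prop:F}
For every $\phi\in V$,
\[
\int_{\BC^\times}|\CF(\phi;z)|\,d^\times z\ll\|\phi\|_{60}\,Q^{1/4}\log Q .
\]
\end{prop}

We prove this in \S\ref{sec:end}. Here we deduce Theorem \ref{thm:main} from it.

Let $\Phi\in C_c^\infty(I)$, let $\phi$ be given by Lemma \ref{lem:vector}, and put
\[
P(h)=\chi_{\BA}(\det h)\int_{F^\times\backslash\BA^\times}\phi^\chi(d(z)h)\,d^\times z,\qquad h\in\GL_2(\BA).
\]
This function is invariant under $\BA^\times\GL_2(F)$ on the left, and under $K_0$ on the right by \eqref{eq:equiv}. It is also right $\mathrm U(2)$-invariant, by Lemma \ref{lem:vector} and the second expansion in \eqref{eq:Fourier}. So $P$ is a rapidly decaying function on $\varGamma\backslash\BH^3$.

\begin{lem}\label{lem:unfold}
There is a constant $c_0>0$, depending only on $w$ and on the normalization of $d^\times z$, such that for every eigenform $f$,
\[
\langle P,f\rangle=c_0\,\overline{\rho_f(1)}\,\widetilde\Phi(t_f)\,L\big(\tfrac12,\pi\otimes f\otimes\chi\big).
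\]
\end{lem}

\begin{proof}
Fix a Haar measure on $\GL_2(\BC)$, and give $K_0(q)$ and each $\GL_2(\CO_p)$ with $p\ne q$ volume $1$. Up to a fixed positive factor, $\langle P,f\rangle$ is the value at $s=\frac12$ of the entire function
\[
Z(s)=\int_{\GL_2(F)\backslash\GL_2(\BA)}\phi^\chi(h)\,\overline{f(h)}\,\chi_{\BA}(\det h)\,|\det h|_{\BA}^{1/2-s}\,dh .
\]
For large $\Re s$ we unfold as usual, by the second expansion in \eqref{eq:Fourier}. This replaces the domain by $N(\BA)\backslash\GL_2(\BA)$, and $\phi^\chi$ and $f$ by their Whittaker functions.

By Lemma \ref{lem:Birch}, \eqref{eq:equiv} and $W_q^\chi(1)=1$, integration at $q$ amounts to setting $h_q=1$. At the other finite places, the Iwasawa decomposition leaves a sum over $h=\diag(1/n_1,1/n_1n_2)$, with $(n_1),(n_2)$ integral and prime to $q$, and with weight $|n_2|^2$. At such a point $\pi$ contributes \eqref{eq:spherical}, and the Whittaker function of $f$ equals $\rho_f(1)\lambda_f(n_2)|n_2|^{-1}\psi(x)\,rK_{2it_f}(2\pi r)$, where $h_\infty$ lies over $(x,r)$. The sum over $(n_1),(n_2)$ is thus \eqref{eq:L}, and $Z(s)$ equals $\overline{\rho_f(1)}L(s,\pi\otimes f\otimes\chi)$ times
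\[
\int_{N(\BC)\backslash\GL_2(\BC)}w(\|h^{-1}e_1\|)\,\Phi(r)\,rK_{2it_f}(2\pi r)\,|\det h|^{1-2s}\,dh .
\]
This integrand has compact support, so the identity holds for all $s$. At $s=\frac12$, integration over the center and $\mathrm U(2)$ gives a positive constant, and integration against $dr/r^3$ gives $\widetilde\Phi(t_f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_\Phi$ be the compactly supported Poincar\'e series on $\varGamma\backslash\BH^3$ formed from $\psi(x)\Phi(r)$, so that
\[
\langle f,P_\Phi\rangle=\int_I\int_{\BC/\CO}f(x,r)\,\psi(-x)\,\overline{\Phi(r)}\,\frac{dx\,dr}{r^3}
\]
for every continuous $f$ on $\varGamma\backslash\BH^3$. This is zero for constant $f$, and it is $\rho_f(1)\overline{\widetilde\Phi(t_f)}$ for an eigenform. We compute $\langle P,P_\Phi\rangle$ once by \eqref{eq:Parseval} and Lemma \ref{lem:unfold}, and once from the definition of $P$. The result is
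\begin{multline*}
c_0\int|\rho_f(1)|^2\,|\widetilde\Phi(t_f)|^2\,L\big(\tfrac12,\pi\otimes f\otimes\chi\big)\,df\\
=\int_I\overline{\Phi(r)}\int_{F^\times\backslash\BA^\times}\CF(\delta(r)\phi;z)\,d^\times z\,\frac{dr}{r^3}.
\end{multline*}

Take $\Phi=\Phi_\theta$ with $|\theta|\leqslant3T$. By Lemma \ref{lem:vector} and \eqref{eq:translate}, $\|\delta(r)\phi\|_{60}\ll T^{373}$ for $r\in I$. So Proposition \ref{prop:F} bounds the right-hand side by $O(T^{373}Q^{1/4}\log Q)$. Now integrate over $\theta$. By \eqref{eq:positive} and Lemma \ref{lem:weight},
\[
\int_{|t_f|\leqslant T}\omega_f\,L\big(\tfrac12,\pi\otimes f\otimes\chi\big)\,df\ll T^{376}Q^{1/4}\log Q .
\]
We keep only the multiples of the $f_j$ and the Eisenstein series $E_0$, and we insert \eqref{eq:omega}. Since we may assume $\varepsilon\leqslant1$, the theorem follows with $A=377$.
\end{proof}

\section{Completion of the proof}\label{sec:end}

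It remains to prove Proposition \ref{prop:F}. We have $(n(x)d(z))^\iota=n(x)d(1/z)$, and the class of $q\in F_q^\times$ in $\CO^\times\backslash\BC^\times$ is $1/q$. So Lemma \ref{lem:symmetry} gives
\[
\CF(\phi;z)=\CF(\check\phi;1/q^3z),\qquad z\in\BC^\times .
\]
It therefore suffices to treat the range $|z|\geqslant|q|^{-3/2}$. In this range we shall show that
\begin{equation}\label{eq:pointwise}
\CF(\phi;z)\ll\|\phi\|_{60}\bigg(\frac{\log Q}{|qz|}+\frac1{1+|z|}\bigg).
\end{equation}
The integral of the right-hand side over the range is $O(\|\phi\|_{60}|q|^{1/2}\log Q)$, as required.

Insert the first expansion in \eqref{eq:Fourier} into the definition of $\CF$. A Whittaker function satisfies $\CW(\diag(\gamma,1)n(x)g)=\psi(\gamma_{22}x)\CW(\diag(\gamma,1)g)$, so only the cosets with $\gamma_{22}=1$ survive. Hence
\begin{equation}\label{eq:partial}
\CF(\phi;z)=\sum_{a\in F^\times}\sum_{c\in F}\CW_{\phi^\chi}\big(m(a,qc)d(z)\big).
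\end{equation}
For $p\ne q$, \eqref{eq:rule2} shows that $W_p(m(a,qc))$ vanishes unless $c\in\CO_p$, in which case it equals $W_p(d(a))$. Together with Lemma \ref{lem:value} and \eqref{eq:spherical}, this gives
\[
\CF(\phi;z)=\sum_{a\in\CO\smallsetminus\{0\}}\ \sum_{c\in\CO}M(a,c)\,W_\phi(m(az,qcz)),
\]
where the product $M(a,c)$ of the finite factors satisfies
\[
M(a,c)=\frac{A(a,1)}{|a|^2}H(a,c)\quad\text{if }q^2\nmid a,\qquad M(a,c)\ll|q|^3\quad\text{always}.
\]
The last bound follows from \eqref{eq:twist}, since $\prod_pW_p$ is bounded.

By Lemma \ref{lem:decay}, we may replace $W_\phi(m(az,qcz))$ by $\alpha(az)\beta(qcz)$, with $\alpha,\beta$ as in \eqref{eq:alphabeta}, and omit the factor $\|\phi\|_{60}$. For $\lambda\in\BC^\times$ and $\vartheta\in\BC$ we have the elementary bounds
\begin{equation}\label{eq:lattice}
\sum_{n\in\CO}\frac1{(1+|\lambda(n+\vartheta)|)^{10}}\ll1+\frac1{|\lambda|^2},\qquad\sum_{n\in\CO\smallsetminus\{0\}}\frac1{(1+|\lambda n|)^{10}}\ll\frac1{|\lambda|^2(1+|\lambda|)^8}.
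\end{equation}
Note that $|q^2z|\geqslant|q|^{1/2}$ and $|qz|^{-2}\leqslant|q|$. We split the sum into three parts.

\smallskip
\emph{The terms with $q^2\mid a$.} Estimated trivially, they contribute
\[
\ll|q|^3\,|q^2z|^{-9}\big(1+|qz|^{-2}\big)\ll|q|^4|q^2z|^{-9}\leqslant|q^2z|^{-1}.
\]

\emph{The terms with $q^2\nmid a$ and $c=0$.} We have $|H(a,0)|\leqslant1$, and \eqref{eq:RS} implies $\sum_{0<|a|\leqslant Y}|A(a,1)|\ll Y^2$. By partial summation, these terms contribute
\[
\ll|z|\sum_{a\ne0}\frac{|A(a,1)|}{|a|\,(1+|az|)^{10}}\ll\frac1{1+|z|}.
\]

\emph{The terms with $q^2\nmid a$ and $c\ne0$.} Their sum is $\sum_{b,b'\bmod q}\alpha_b\beta_{b'}H(b,b')$, where
\[
\alpha_b=\sum_{a\equiv b,\ q^2\nmid a}\frac{A(a,1)}{|a|^2}\alpha(az),\qquad\beta_b=\sum_{c\equiv b,\ c\ne0}\beta(qcz).
\]
Cauchy--Schwarz in each residue class, with \eqref{eq:lattice} and \eqref{eq:RS}, gives
\[
\sum_b|\alpha_b|^2\ll|z|^2\big(1+|qz|^{-2}\big)\sum_{a\ne0}\frac{|A(a,1)|^2}{|a|^2(1+|az|)^{10}}\ll\frac{(1+|qz|)^2}{|q|^2}\log Q .
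\]
Again by \eqref{eq:lattice}, we have $\beta_b\ll1+|q^2z|^{-2}\ll1$, and so
\[
\sum_b|\beta_b|^2\ll\sum_b|\beta_b|\ll|qz|^{-2}(1+|qz|)^{-8}.
\]
Lemma \ref{lem:bilinear} now bounds this part by $O(|qz|^{-1}\log Q)$.

\smallskip
Adding the three parts gives \eqref{eq:pointwise}. This proves Proposition \ref{prop:F}, and with it Theorem \ref{thm:main}.

\begin{thebibliography}{GHLN}

\bibitem[Ber]{Berta} F. Berta, \emph{Subconvexity problem on $\GL_3$ over number fields: the twist aspect}, arXiv:2602.20095.

\bibitem[Blo]{Blomer} V. Blomer, \emph{Subconvexity for twisted $L$-functions on $\GL(3)$}, Amer. J. Math. \textbf{134} (2012), 1385--1421.

\bibitem[BB]{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields}, Ann. of Math. (2) \textbf{174} (2011), 581--605.

\bibitem[Cog]{Cogdell} J. W. Cogdell, \emph{$L$-functions and converse theorems for $\GL_n$}, in Automorphic Forms and Applications, IAS/Park City Math. Ser. 12, Amer. Math. Soc., 2007.

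\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

\bibitem[EGM]{EGM} J. Elstrodt, F. Grunewald and J. Mennicke, \emph{Groups Acting on Hyperbolic Space}, Springer, 1998.

\bibitem[GHLN]{GHLN} S. Ganguly, P. Humphries, Y. Lin and R. Nunes, \emph{Strong hybrid subconvexity for twisted selfdual $\GL_3$ $L$-functions}, arXiv:2408.00596.

\bibitem[Jac]{Jacquet} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. \textbf{178} (2010), 269--324.

\bibitem[JS]{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations. I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem[Jan]{Jan} F. Januszewski, \emph{Modular symbols for reductive groups and $p$-adic Rankin--Selberg convolutions over number fields}, J. Reine Angew. Math. \textbf{653} (2011), 1--45.

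\bibitem[Kat]{Katz} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem[KMS]{KMS} D. Kazhdan, B. Mazur and C.-G. Schmidt, \emph{Relative modular symbols and Rankin--Selberg convolutions}, J. Reine Angew. Math. \textbf{519} (2000), 97--141.

\bibitem[Kem]{Kem} A. Kemarsky, \emph{A note on Kirillov model for representations of $\GL_n(\BC)$}, arXiv:1412.0406.

\bibitem[Kwa]{Kwan} C.-H. Kwan, \emph{Spectral moment formulae for $\GL(3)\times\GL(2)$ $L$-functions I: the cuspidal case}, arXiv:2112.08568.

\bibitem[Lap]{Lapid} E. Lapid, \emph{On the nonnegativity of Rankin--Selberg $L$-functions at the center of symmetry}, Int. Math. Res. Not. (2003), no. 2, 65--75.

\bibitem[Li]{Li} X. Li, \emph{Bounds for $\GL(3)\times\GL(2)$ $L$-functions and $\GL(3)$ $L$-functions}, Ann. of Math. (2) \textbf{173} (2011), 301--336.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

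\bibitem[Mol]{Molteni} G. Molteni, \emph{Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product}, Duke Math. J. \textbf{111} (2002), 133--158.

\bibitem[Qi]{Qi} Z. Qi, \emph{Subconvexity for twisted $L$-functions on $\GL_3$ over the Gaussian number field}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8897--8932.

\bibitem[Sch]{Schumacher} R. Schumacher, \emph{Subconvexity for $\GL_3(\BA_F)$ $L$-functions}, arXiv:2612.44846.

\bibitem[Wu1]{Wu1} H. Wu, \emph{On a generalization of Motohashi's formula}, arXiv:2310.08236.

\bibitem[Wu2]{Wu2} H. Wu, \emph{On a generalization of Motohashi's formula: non-archimedean weight functions}, arXiv:2507.09125.

\bibitem[Xi]{Xi} P. Xi, \emph{A double character sum of Conrey--Iwaniec and Petrow--Young}, arXiv:2302.14681.

\bibitem[Yan]{Yang} L. Yang, \emph{Spectral reciprocity: a Fourier-analytic approach}, arXiv:2512.03305.

\bibitem[Zha]{Zhang} W. Zhang, \emph{Automorphic period and the central value of Rankin--Selberg $L$-function}, J. Amer. Math. Soc. \textbf{27} (2014), 541--612.

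\end{thebibliography}

\end{document}
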